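\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\title{The $L^2$-torsion polytope and splittings of locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\caln}{\mathcal N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\FP}{\operatorname{FP}}

\begin{document}

\begin{abstract}
Friedl and L\"uck identified the $L^2$-torsion polytope of a $3$-manifold with half of its dual Thurston polytope. We extend this to finite $L^2$-acyclic complexes of any dimension with locally indicable fundamental group, replacing dual surfaces by dual HNN-splittings. The main point is the following. If $G$ is finitely presented and virtually locally indicable with $b_1^{(2)}(G)=0$, then every epimorphism $\phi\colon G\to\IZ$ is dual to a splitting over a finitely generated group $B$ with $b_1^{(2)}(B)=b_1^{(2)}(\ker\phi)$. Our results solve two problems of Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta for locally indicable groups and their amenable extensions. We also show that twisted $L^2$-Betti numbers are seminorms for arbitrary groups, without the Atiyah Conjecture.
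\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M\ne S^1\times D^2$ be an admissible $3$-manifold, that is, a compact, connected, orientable, irreducible one with infinite fundamental group and empty or toroidal boundary. Friedl and L\"uck~\cite[Section~3.6]{FL} proved that its dual Thurston polytope and its $L^2$-torsion polytope satisfy
\begin{equation}\label{eq:FL}
[T(M)^*]=2\cdot P(\widetilde M).
\end{equation}
They assumed the Atiyah Conjecture for $\pi_1(M)$, which has since been verified~\cite{KL}. The left side of~\eqref{eq:FL} comes from a minimization problem and the right side from a chain complex. We prove such an identity for all finite $L^2$-acyclic complexes whose fundamental group lies in the following class. All groups in this paper are countable.

\begin{definition}[The class $\calc$]
A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\IZ$. Let $\calc$ be the smallest class of groups that contains the locally indicable groups, is closed under directed unions, and contains $G$ whenever it contains a normal subgroup $N$ with $G/N$ amenable.
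\end{definition}

Torsion-free one-relator groups and the groups of admissible $3$-manifolds with $b_1>0$ are locally indicable~\cite{Ho2}. Virtually special groups, virtually RFRS groups, virtually poly-free groups and braid groups are virtually locally indicable. All of these lie in $\calc$, as do all amenable groups.

\subsection{The splitting norm}

Let $\phi\colon G\to\IZ$ be an epimorphism. A \emph{splitting dual to $\phi$} is a triple $(t,A,B)$, where $\phi(t)=1$ and $B\le A\le\ker\phi$ are finitely generated subgroups with $tBt^{-1}\le A$, such that $G$ is the HNN-extension of $A$ along $B$ with stable letter $t$. Splittings exist if $G$ is of type $\FP_2(\IQ)$, for instance finitely presented~\cite[Theorem~A]{BS}. Following~\cite{FLT,JKS} we put
\[
x_G(\phi)=\inf\{b_1^{(2)}(B)\mid (t,A,B)\text{ is a splitting dual to }\phi\},
\]
and $x_G(d\phi)=|d|\,x_G(\phi)$ for $d\in\IZ$.

\begin{theorem}[The splitting norm]\label{the:splitting}
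Let $G\in\calc$ be of type $\FP_2(\IQ)$ with $b_1^{(2)}(G)=0$. Then every epimorphism $\phi\colon G\to\IZ$ satisfies
\[
x_G(\phi)=b_1^{(2)}(\ker\phi),
\]
and $x_G$ extends to a seminorm on $H^1(G;\IR)$. If $G$ is virtually locally indicable, then the infimum is attained and the dual unit ball $T(G)^*\subseteq H_1(G;\IR)$ of $x_G$ is a rational polytope. It is integral if $G$ is locally indicable.
\end{theorem}

Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta ask for this equality in~\cite[Problem~1]{JKS}. They prove it for torsion-free virtually (finitely generated free)-by-cyclic groups and for admissible $3$-manifolds~\cite[Corollary~1.5]{JKS}. Olmez~\cite{Ol}, extending work of Kudlinska on coherent right-angled Artin groups, treats graphs of free abelian groups with a related notion of complexity. Theorem~\ref{the:splitting} assumes neither coherence nor a bound on the dimension or on the torsion.

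\subsection{Compression of subgroups}

Let $I_A$ be the augmentation ideal of $\IQ A$. For subgroups $H\le A\le G$ put
\[
\Omega(A)=\caln(G)\otimes_{\IQ A}I_A,\qquad
\delta(A)=\dim\Omega(A)=b_1^{(2)}(A)+1-|A|^{-1},
\]
and let $\rk(H,A)$ be the dimension of the image of $\Omega(H)\to\Omega(A)$. Every subgroup $L$ between $H$ and $G$ has $\delta(L)\ge\rk(H,G)$. Theorem~\ref{the:splitting} rests on the fact that this bound is sharp.

\begin{theorem}[Compression]\label{the:compression}
If $H$ is a finitely generated subgroup of $G\in\calc$, then
\begin{equation}\label{eq:R}
\rk(H,G)=\inf\{\delta(L)\mid H\le L\le G,\ L\text{ finitely generated}\}.
\end{equation}
\end{theorem}

In particular, if no finitely generated overgroup of $H$ has smaller first $L^2$-Betti number, then the kernel of $\Omega(H)\to\Omega(G)$ has dimension zero. In other words, $L^2$-compressed subgroups are $L^2$-independent. This solves~\cite[Problem~2]{JKS} for $\calc$. It was known for free groups by Jaikin-Zapirain~\cite{Ja} and for torsion-free virtually free-by-cyclic groups by~\cite[Theorem~1.4]{JKS}.

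\subsection{Twisted $L^2$-Betti numbers}

Let $X$ be a $G$-$CW$-complex and let $\phi\colon G\to\IZ$ have image $d\IZ$ with $d\ge1$. Put $b_n^{(2)}(X;\phi)=d\cdot b_n^{(2)}(X;\caln(\ker\phi))$ and $b_n^{(2)}(X;0)=0$.

\begin{theorem}[Seminorms without the Atiyah Conjecture]\label{the:seminorm}
Let $G$ be any finitely generated group. Let $X$ be a free $G$-$CW$-complex with finitely many orbits of cells in dimensions $n$ and $n+1$, and suppose $b_n^{(2)}(X;\caln(G))=0$. Then $b_n^{(2)}(X;-)$ is finite and extends to a seminorm on $H^1(G;\IR)$.
\end{theorem}

For torsion-free groups satisfying the Atiyah Conjecture this was proved in~\cite[Theorems~1.1 and~1.2]{JKS} and by Chen~\cite{Ch}, in both cases using Kielak's single polytope theorem~\cite{Ki}. Our proof does not use skew fields. It also shows that the Thurston map of every group of type $\FP_2(\ell^2)$ with $b_1^{(2)}=0$ is subadditive, which answers a question in the introduction of~\cite{JKS}.

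\subsection{Polytopes}

Let $P_n(X)\subseteq H_1(G;\IR)$ be the dual unit ball of the seminorm in Theorem~\ref{the:seminorm}. As in~\cite{FL}, $\mathcal P_\IZ^{\operatorname{Wh}}(H_1(G)_f)$ denotes the Grothendieck group of integral polytopes modulo translations, and $*$ is induced by $v\mapsto-v$.

\begin{theorem}[Splittings and the $L^2$-torsion polytope]\label{the:polytope}
Let $X$ be a connected finite $L^2$-acyclic $CW$-complex with fundamental group $\pi\in\calc$. Then $T(\pi)^*=P_1(\widetilde X)$.

Suppose also that $\pi\not\cong\IZ$ and that $\pi$ is locally indicable or, more generally, torsion-free and satisfies the Atiyah Conjecture, so that $P(\widetilde X)$ is defined. Then
\[
P(\widetilde X)+*P(\widetilde X)=[T(\pi)^*]-\sum_{n\ge2}(-1)^n[P_n(\widetilde X)]
\quad\in\mathcal P_\IZ^{\operatorname{Wh}}(H_1(\pi)_f).
\]
\end{theorem}

The last sum vanishes for $2$-complexes and for admissible $3$-manifolds. In the latter case the formula becomes~\eqref{eq:FL}, see Section~\ref{subsec:low}.

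\subsection{Methods and limitations}

The core of the paper is Section~\ref{sec:tame}, where we study affine actions on vector spaces over the Linnell skew field. We combine three older tools: Stallings' folds~\cite{St}, towers of infinite cyclic coverings as used by Howie~\cite{Ho1}, and induction on the complexity of rational expressions, due to Hughes and Dicks--Herbera--S\'anchez~\cite{DHS}. The passage from compression to splittings follows~\cite[Theorem~1.3]{JKS}, with error terms in place of the Atiyah Conjecture.

One would like to have~\eqref{eq:R} and the equality in Theorem~\ref{the:splitting} for all groups. We neither prove nor disprove this; our argument needs homomorphisms to $\IZ$ at every stage.

\tableofcontents

\section{Rank functions}

\subsection{Review of von Neumann dimension}

The dimension of $\caln(G)$-modules is additive and continuous under directed unions of submodules. Induction from a subgroup is exact and preserves dimension, and restriction to a subgroup of finite index multiplies dimension by the index. See~\cite[Theorems~6.7, 6.29 and~6.54]{Lu}. In particular $\delta$ and $\rk$ do not depend on the ambient group.

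The module $\Omega(A)$ is the universal target of derivations $b$ on $A$, that is, of maps with $b(aa')=b(a)+a\,b(a')$. Hence $\Omega$ sends amalgamated products to pushouts and commutes with directed unions. If $H$ is finitely generated and $G$ is a directed union of subgroups $G_i\ge H$, we get
\begin{equation}\label{eq:union}
\rk(H,G)=\inf\nolimits_i\rk(H,G_i).
\end{equation}

Let $S$ be a finite subset of a $\IQ G$-module $E$ and let $K\le G$. We write $r_K(S;E)$ for the dimension of the submodule of $\caln(K)\otimes_{\IQ K}E$ spanned by $S$.

\subsection{Amenable quotients}

A \emph{rank function} on a group $Q$ is a monotone, left invariant, real function $h$ on the finite subsets of $Q$ with $h(\emptyset)=0$ and
\[
h(F\cup F')+h(F\cap F')\le h(F)+h(F').
\]
If $Q$ is amenable and $(F_i)$ is a right F\o lner sequence, then $h(F_i)/|F_i|$ converges to $\inf_Fh(F)/|F|$, see~\cite[Section~3.1]{MO}. The next lemma is a form of the well-known approximation theorem for amenable groups, compare~\cite{El}.

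\begin{lemma}\label{lem:Folner}
Let $N$ be normal in $G$ with amenable quotient $Q$, and let $S$ be a finite subset of a $\IQ G$-module $E$. For finite $F\subseteq Q$ put $h(F)=r_N(FS;E)$, using arbitrary lifts of the elements of $F$. Then $h$ is a rank function and
\[
r_G(S;E)=\inf\nolimits_F h(F)/|F|.
\]
If $Q=\IZ$ and $E$ is finitely presented, then $h([0,a))-a\cdot r_G(S;E)$ is bounded.
\end{lemma}

\begin{proof}
The group $G$ acts semilinearly on $\caln(N)\otimes_{\IQ N}E$ and preserves dimensions. Together with additivity this shows that $h$ is a rank function.

Suppose first that $E=\IQ G^k$. Let $\Sigma\subseteq Q$ be the image of the support of $S$ and put $\partial F=F\Sigma\cap(Q\setminus F)\Sigma$. Let $Y$ be the kernel of the map $\ell^2(G)^S\to\ell^2(G)^k$ given by $S$, and let $p_Y$ be the orthogonal projection onto $Y$. Let $p_F$ be the projection onto the vectors supported over $F$, and let $Y_F$ consist of those which lie in $Y$. Comparing positive contractions gives
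\[
\dim_NY_F\le\operatorname{tr}_N(p_Fp_Yp_F)=|F|\dim_GY\le\dim_N\overline{p_FY}.
\]
The map given by $S$ sends $\overline{p_FY}$ to vectors supported over $\partial F$, with kernel $Y_F$. Since $r_G(S;E)=|S|-\dim_GY$ and $h(F)=|F||S|-\dim_NY_F$, we obtain
\[
0\le h(F)-|F|\,r_G(S;E)\le k|\partial F|.
\]

Next let $E$ be the quotient of $\IQ G^k$ by a finite set $T$ of relations. Lift $S$ to $\IQ G^k$ and form $\partial F$ using $S\cup T$. Computing ranks in $\IQ G^k$, we have $r_G(S;E)=r_G(S\cup T)-r_G(T)$. The spans of $F(S\cup T)$ and $(Q\setminus F)T$ meet in a module supported over $\partial F$. So $h(F)$ differs from $r_N(F(S\cup T))-r_N(FT)$ by at most $k|\partial F|$. Therefore $|h(F)-|F|\,r_G(S;E)|\le2k|\partial F|$, which proves both assertions in this case.

In general $E$ is a directed colimit of finitely presented modules containing compatible lifts of $S$. Both $r_G(S;E)$ and $h(F)$ are the infima of the corresponding ranks, and two infima commute.
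\end{proof}

\section{Twisted $L^2$-Betti numbers are seminorms}

\begin{theorem}[The triangle inequality]\label{the:triangle}
Let $f\colon E\to E'$ be a map of $\IQ G$-modules with $E$ finitely presented. For $K\le G$ let $\nu(K)$ be the dimension of the kernel of $\caln(K)\otimes_{\IQ K}f$. Suppose $\nu(G)=0$. Put $x(\phi)=[\IZ:\phi(G)]\cdot\nu(\ker\phi)$ for non-zero $\phi\colon G\to\IZ$, and $x(0)=0$. Then $x$ is finite and
\[
x(\phi+\psi)\le x(\phi)+x(\psi).
\]
\end{theorem}

\begin{proof}
Let $S$ be a finite generating set of $E$. By assumption $r_G(S;E)$ and $r_G(f(S);E')$ have a common value $\rho$. For a free abelian quotient $G/N$, let $h$ and $h'$ be the rank functions of $S$ and $f(S)$ from Lemma~\ref{lem:Folner}. Then $u(F)=h(F)-h'(F)$ is the dimension of the part of the kernel lying in the span of $FS$. So $u$ is monotone with supremum $\nu(N)$. If $G/N=\IZ$, then $u$ is bounded by Lemma~\ref{lem:Folner}. Hence $x$ is finite.

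The function $x$ is homogeneous, and passing to a subgroup of finite index multiplies it by the index. So we may assume that $(\phi,\psi)\colon G\to\IZ^2$ is onto. Let $N$ be its kernel.

\emph{Step 1: Boxes.} For a rank function $g$ on $\IZ^2$ write $g(a,b)$ for its value on $[0,a)\times[0,b)$. This is concave in each variable. Put
\[
g_1(b)=\lim_a\frac{g(a,b)}a,\qquad g_2(a)=\lim_b\frac{g(a,b)}b,\qquad g_\infty=\inf_{a,b}\frac{g(a,b)}{ab}.
\]
The functions $g_i$ are concave with asymptotic slope $g_\infty$. Hence $g_i(b)-g_\infty b$ is non-decreasing. Denote its limit by $\beta_i(g)$ and put $\beta=\beta_1+\beta_2$. For $a\ge c$ concavity gives
\begin{equation}\label{eq:box}
g(a,b)\ge g(c,b)+(a-c)g_1(b)\ge b\,g_2(c)+(a-c)g_1(b).
\end{equation}
Letting first $a=b=n$ and then $c$ tend to infinity, we find
\begin{equation}\label{eq:lower}
\liminf_n\frac{g(n,n)-g_\infty n^2}{n}\ge\beta(g).
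\end{equation}

By Lemma~\ref{lem:Folner} we have $h_\infty=h'_\infty=\rho$. Applied to $N\le\ker\psi$, that lemma shows that $h_1$ and $h_1'$ are the values on intervals of the rank functions of $S$ and $f(S)$ for $G/\ker\psi$. So $\beta_1(h)$ is finite and $x(\psi)=\beta_1(h)-\beta_1(h')$. By symmetry
\begin{equation}\label{eq:beta}
x(\phi)+x(\psi)=\beta(h)-\beta(h').
\end{equation}

\emph{Step 2: An upper bound for $h$.} We show
\begin{equation}\label{eq:upper}
\limsup_n\frac{h(n,n)-\rho n^2}{n}\le\beta(h).
\end{equation}
Let $R(a,b)$ consist of those elements in the kernel of $\caln(N)\otimes_{\IQ N}\IQ G^S\to\caln(N)\otimes_{\IQ N}E$ which are supported over $[0,a)\times[0,b)$. Its dimension is $|S|ab-h(a,b)$. Put $\sigma=|S|-\rho$, and choose $b_0$ such that $R(b_0,b_0)$ contains a set of defining relations of $E$. For $c\ge b_0$ consider the rank functions
\[
g(F)=\dim\sum_{q\in F}qR(c,c),\qquad g'(F)=\dim\sum_{q\in F}qR(c,b_0).
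\]
Lemma~\ref{lem:Folner}, applied to the defining relations, gives $g'_\infty\ge\sigma$. Fix $\epsilon>0$. Horizontal translates of $R(c,b_0)$ by multiples of $c$ have disjoint supports. So for large $c$
\[
g'_1(1)\ge|S|b_0-h(c,b_0)/c\ge\sigma b_0-\beta_1(h)-\epsilon.
\]
Since $g(a,b)\ge g'(a,b+c-b_0)$ and the increments of $g_1'$ are at least $\sigma$, we get
\[
g_i(b)\ge\sigma(b+c-1)-\beta_i(h)-\epsilon\qquad(b\ge1)
\]
for $i=1$. By symmetry this also holds for $i=2$ when $c$ is large. Fix such a $c$ and put $m=n-c+1$. Then~\eqref{eq:box} yields
\[
\dim R(n,n)\ge g(m,m)\ge m\,g_2(1)+(m-1)g_1(m)\ge\sigma n^2-(\beta(h)+2\epsilon)n-O(1).
\]
This proves~\eqref{eq:upper}.

\emph{Step 3: The diagonal.} From~\eqref{eq:lower} for $h'$, \eqref{eq:beta} and~\eqref{eq:upper} we get
\[
\limsup_n u(n,n)/n\le x(\phi)+x(\psi).
\]
The strip $F_{w,l}=\{(i+j,-j)\mid0\le i<w,\ 0\le j<l\}$ lies in a square of side $l+w$. So $\lim_lu(F_{w,l})/l\le x(\phi)+x(\psi)$. By Lemma~\ref{lem:Folner} for $N\le\ker(\phi+\psi)$, this limit is the value on $[0,w)$ of the function $u$ belonging to $G/\ker(\phi+\psi)$. Its supremum over $w$ is $x(\phi+\psi)$.
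\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:seminorm}]
Let $(C_*,c_*)$ be the rational cellular chain complex of $X$, and apply Theorem~\ref{the:triangle} to $\coker(c_{n+1})\to C_{n-1}$. A finite, homogeneous, subadditive function on a lattice extends to a seminorm.
\end{proof}

If $G$ is of type $\FP_2(\IQ)$ with $b_1^{(2)}(G)=0$, then Theorem~\ref{the:triangle} applies to $I_G\to\IQ G$, and $\nu(K)=b_1^{(2)}(K)$. Suppose that $G$ is only of type $\FP_2(\ell^2)$ in the sense of~\cite{JKS}. Then there is an epimorphism $E\to I_G$ such that the theorem applies to $E\to\IQ G$. The module $I_G$ is the colimit of a sequence of finitely presented quotients of $E$. The resulting seminorms decrease to the Thurston map $b_1^{(2)}(EG;-)$, which is therefore a seminorm too.

\section{Tame actions of locally indicable groups}\label{sec:tame}

Throughout this section $\Gamma$ is a locally indicable group, and all acting groups are subgroups of $\Gamma$.

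\subsection{Review of the Linnell skew field}

For $A\le\Gamma$ let $\cald(A)$ be the division closure of $\IQ A$ in the algebra of operators affiliated to $\caln(\Gamma)$. Put $\cald=\cald(\Gamma)$. We use three facts.
\begin{itemize}
\item[(D1)] The group $\Gamma$ satisfies the Atiyah Conjecture~\cite[Theorem~1.1]{JL}. So each $\cald(A)$ is a skew field, and $\delta$ and $\rk$ can be computed with $\cald$ in place of $\caln(\Gamma)$, see~\cite[Lemmas~10.28 and~10.39]{Lu}.
\item[(D2)] Elements of distinct cosets $A\gamma$ are left linearly independent over $\cald(A)$, and symmetrically for the cosets $\gamma A$. Over $\caln(A)$ this is clear from supports, and it passes to the Ore localization.
\item[(D3)] Let $\psi\colon A\to\IZ$ have kernel $N$ and let $\psi(t)=1$. Then $\cald(A)$ is the Ore field of fractions of the skew Laurent polynomial ring $\cald(N)[t^{\pm1}]$, see~\cite[Lemma~10.69]{Lu}. So it embeds in the skew Laurent series field, and each $f\in\cald(A)$ has \emph{homogeneous components} $f_i\in\cald(N)t^i$, which vanish for $i\ll0$.
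\end{itemize}

For an $A$-set or $A$-graph $T$ put $H_*^A(T)=H_*(EA\times_AT;\cald)$. The Cartan--Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:CL}
\cald\otimes_{\IQ A}H_1(T;\IQ)\to H_1^A(T)\to H_1^A(\pi_0(T))\to0.
\end{equation}
For a non-empty $A$-set $X$ let $I(X)$ be the kernel of the augmentation $\IQ X\to\IQ$. The first relative homology group of the map $X\to\mathrm{pt}$ is $\cald\otimes_{\IQ A}I(X)$.

\subsection{Tame sets and tame modules}

An $A$-set is \emph{finitely presented} if it is given by finitely many generators and relations. Equivalently, it has finitely many orbits and finitely generated stabilizers.

\begin{definition}[Independent and tame sets]
An $A$-set $Z$ is \emph{independent} if the map
\[
H_1^A(Z)=\bigoplus_{z\in A\backslash Z}H_1(A_z;\cald)\to H_1(A;\cald)
\]
is injective. A $G$-set $V$ is \emph{tame} if, for every finitely generated $A\le G$, every $A$-map $X\to V$ from a finitely presented $A$-set factors through an independent finitely presented $A$-set $Z$.
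\end{definition}

By discarding orbits we can always arrange that $X\to Z$ is onto. Hence tameness passes to $G$-subsets. It is also preserved by restriction to subgroups and by conjugation in $\Gamma$. A point is tame, and so is any set acted on by the trivial group. When checking tameness we may assume $X\neq\emptyset$.

An \emph{affine $G$-space} over a $\IQ G$-module $M$ is the set $M$ with the action $m\mapsto gm+b(g)$ given by a derivation $b$. We call $M$ \emph{linear} if it embeds in a $\cald(G)$-vector space.

\begin{lemma}[Products]\label{lem:product}
A finite product of tame $G$-sets is tame. The same holds for an arbitrary product of tame $G$-sets $V_i$ if each $V_i$ is a $G$-subset of an affine space over a linear module $M_i$.
\end{lemma}

\begin{proof}
Given $X\to V\times V'$, factor the first coordinate through an independent finitely presented $A$-set $Z$. For each orbit representative $z\in Z$, the fiber $X_z$ is a finitely presented set over the finitely generated group $A_z$. Factor $X_z\to V'$ through an independent finitely presented $A_z$-set $Z'_z$. The given map factors through $Z'=\coprod_zA\times_{A_z}Z'_z$, and both maps $H_1^A(Z')\to H_1^A(Z)\to H_1(A;\cald)$ are injective.

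In the second situation each coordinate $X\to V_i$ gives a homomorphism $I(X)\to M_i$ by taking differences. It extends to a linear map on the finite-dimensional space $\cald(A)\otimes_{\IQ A}I(X)$. Finitely many of these linear maps have the same common kernel as all of them. So the image of $X$ embeds in a finite subproduct.
\end{proof}

We call a $\IQ G$-module $M$ \emph{tame} if it is linear and, for every $A\le G$, every affine $A$-space over $M$ is tame. Submodules and products of tame modules are tame. A linear module which is a directed union of tame submodules is tame, because $I(X)$ is finitely generated for the sets $X$ in the definition.

\subsection{Actions on trees}

\begin{lemma}[Trees]\label{lem:tree}
Let $T$ be a $G$-tree whose vertex set is a disjoint union $V\amalg J$ of $G$-sets, such that each edge joins $V$ to $J$. Suppose that for every $j\in J$ the set of neighbors of $j$ is a tame $G_j$-set. Then $V$ is tame.
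\end{lemma}

\begin{proof}
We may assume that $T$ has an edge. Let $A$ and $X\to V$ be given, with orbit representatives $x_1,\dots,x_r$. Join $x_1$ to each $x_i$, and to $ax_1$ for each $a$ in a finite generating set of $A$, by a free orbit of edge paths copied from $T$. We obtain a connected $A$-graph $T_0\supseteq X$ with finitely presented vertex and edge sets, and an equivariant map $T_0\to T$ sending edges to edges.

A \emph{fold} equivariantly identifies two edges which have a common endpoint and the same image in $T$, and it identifies their other endpoints. Folds preserve finite presentability and are surjective on ordinary first homology. Since $T$ is a tree, each loop in $T_0$ becomes nullhomotopic after finitely many folds.

The kernel of $H_1^A(T_0)\to H_1(A;\cald)$ is finite-dimensional, so by~\eqref{eq:CL} it is spanned by finitely many loops. Finitely many folds therefore produce a graph $T_1$ for which $H_1^A(T_1)\to H_1(A;\cald)$ is bijective. By~\eqref{eq:CL} this persists under further folds.

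Let $J_1$ be the set of vertices of $T_1$ over $J$. For an orbit representative $j\in J_1$, the edges at $j$ form a finitely presented set $E_j$ over the finitely generated group $A_j$. It maps to the set of neighbors of the image of $j$. By assumption this map factors through a surjection onto an independent finitely presented $A_j$-set $E'_j$. These surjections are realized by finitely many folds, none of which changes $J_1$.

Let $T_2$ be the resulting graph, with vertex set $Z\amalg J_1$ and edge set $E$. Consider the Mayer--Vietoris sequence
\[
H_1^A(E)\to H_1^A(Z)\oplus H_1^A(J_1)\to H_1^A(T_2)=H_1(A;\cald).
\]
The component $H_1^A(E)\to H_1^A(J_1)$ is injective by the choice of the $E_j'$. Hence $Z$ is independent, and $X\to V$ factors through it.
\end{proof}

\subsection{Infinite cyclic quotients}

\begin{lemma}[Extensions by $\IZ$]\label{lem:cyclic}
Let $N$ be normal in $G$ with $G/N\cong\IZ$. A $G$-set $V$ which is tame as an $N$-set is tame.
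\end{lemma}

\begin{proof}
Subgroups of $N$ need no argument. So we may assume that $G$ is finitely generated and consider a map $X\to V$ from a finitely presented $G$-set. Write $G=\langle t,S\rangle$ with $S\subseteq N$ finite, and put $A_n=\langle t^iSt^{-i}\mid0\le i\le n\rangle$. After adding generators, $X$ has a finite presentation with generators $x_i$ and relations of the forms $sx_i=x_j$, with $s\in S$, and $tx_i=x_j$.

\emph{Step 1: Approximations.} We construct independent finitely presented $A_n$-sets $Z_n$, equivariant maps $p\colon Z_n\to V$, and maps $\iota,\tau\colon Z_{n-1}\to Z_n$ such that
\[
\iota(az)=a\iota(z),\quad\tau(az)=tat^{-1}\tau(z),\quad p\iota=p,\quad p\tau=tp,\quad\iota\tau=\tau\iota.
\]
Let $Z_0'$ be the $A_0$-set generated by the $x_i$ subject to the relations of the first form. For $n\ge1$ let $Z_n'$ be the $A_n$-set generated by symbols $\iota z$ and $\tau z$, for $z\in Z_{n-1}$, subject to the first two rules above. For $n=1$ impose also $\tau x_i=\iota x_j$ for each relation $tx_i=x_j$. For $n\ge2$ impose instead $\iota\tau=\tau\iota$ on $Z_{n-2}$. In each case $Z_n'$ is finitely presented and maps to $V$. Since $V$ is tame over $N$, this map factors through a surjection onto a set $Z_n$ as required.

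For $n\ge1$ let $T_n'$ be the $G$-graph with vertex set $G\times_{A_n}Z_n$ and edge set $G\times_{A_{n-1}}Z_{n-1}$, in which $(g,z)$ joins $(g,\iota z)$ to $(gt^{-1},\tau z)$. The $G$-set $\pi_0(T_n')$ is finitely presented, and $X\to V$ factors through it by $x_i\mapsto(1,\iota^nx_i)$. We show that it is independent for large $n$.

\emph{Step 2: A dimension count.} Put $Q_n=\cald\otimes_{\IQ A_n}I(Z_n)$ and define
\[
f_n\colon Q_{n-1}\to Q_n,\qquad d\otimes u\mapsto d\otimes\iota u-dt^{-1}\otimes\tau u.
\]
We claim that $f_n$ is injective for large $n$.

For $n\ge1$ the subsets $\iota Z_n$ and $\tau Z_n$ of $Z_{n+1}$ intersect, and their union meets every orbit. They are invariant under $A_n$ and $tA_nt^{-1}$ respectively, and these groups generate $A_{n+1}$. So collapsing both subsets equivariantly collapses $Z_{n+1}$ to a point. This means that $\iota I(Z_n)$ and $\tau I(Z_n)$ generate $I(Z_{n+1})$. Hence $\iota$ induces surjections $\coker f_n\to\coker f_{n+1}$. They are bijective from some $n_0$ on, and we use them as identifications.

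Choose $u_1,\dots,u_c\in I(Z_{n_0})$ giving a basis of $\coker f_{n_0}$. For $0\le i\le n-n_0$ the element $\iota^{n-n_0-i}\tau^iu_j\in I(Z_n)$ has class $t^i[u_j]$ in $\coker f_n$. These classes are linearly independent over $\cald(N)$ by~(D2). Therefore
\[
\dim_\cald Q_n=\dim_{\cald(N)}\cald(N)\otimes_{\IQ A_n}I(Z_n)\ge c(n-n_0+1).
\]
On the other hand $\dim Q_n-\dim Q_{n-1}=c-\dim\ker f_n$ for $n>n_0$. Thus $\sum_{n>n_0}\dim\ker f_n\le\dim Q_{n_0}$, which proves the claim.

\emph{Step 3: Independence.} Define $T_n$ like $T_n'$, with $Z_n$ and $Z_{n-1}$ replaced by points. There is a map $T_n'\to T_n$, and its relative homology fits into an exact sequence
\[
H_2^{A_n}(\mathrm{pt},Z_n)\to H_2^G(T_n,T_n')\to Q_{n-1}\xrightarrow{f_n}Q_n.
\]
For large $n$ the first map is onto. The boundary map $H_2^{A_n}(\mathrm{pt},Z_n)\to H_1^{A_n}(Z_n)$ vanishes because $Z_n$ is independent. So $H_2^G(T_n,T_n')\to H_1^G(T_n')$ vanishes, and $H_1^G(T_n')\to H_1^G(T_n)$ is injective.

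The fundamental group $G_n$ of $EG\times_GT_n$ is the HNN-extension of $A_n$ along $A_{n-1}$. These groups are generated by $S$ and $t$, and they form a sequence of epimorphisms with colimit $G$. Hence the finite-dimensional spaces $H_1^G(T_n)=H_1(G_n;\cald)$ form a sequence of surjections with colimit $H_1(G;\cald)$, and this sequence stabilizes.

So $H_1^G(T_n')\to H_1(G;\cald)$ is injective for large $n$. By~\eqref{eq:CL} it factors through a surjection onto $H_1^G(\pi_0(T_n'))$. Hence $\pi_0(T_n')$ is independent.
\end{proof}

\subsection{The complexity of an element of $\cald$}

The following is a variant of the complexity in~\cite{DHS}. Let $\oplus$ denote the natural sum of ordinals. It is strictly increasing in each variable, and the ordinals below $\omega^\alpha$ are closed under it. Let $\varepsilon_\alpha\ge\alpha$ be the $\alpha$-th fixed point of $\beta\mapsto\omega^\beta$.

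We define \emph{expressions} $E$, their values $|E|\in\cald$ and their complexities $\kappa(E)$ recursively. A non-zero rational number is an expression of complexity $1$. If $E'$ and $E''$ are expressions and $g\in\Gamma$, then so are $E'+gE''$, $E'E''$ and, when $|E'|\ne0$, $(E')^{-1}$. They have the evident values, and their complexities are
\[
\kappa(E')\oplus\kappa(E''),\qquad\omega^{\kappa(E')\oplus\kappa(E'')},\qquad\varepsilon_{\kappa(E')}
\]
respectively. Let $\Gamma_E$ be generated by the finitely many group elements occurring in $E$. Then $|E|\in\cald(\Gamma_E)$.

Conjugating all group elements in $E$ conjugates its value and preserves its complexity. Hence the elements $g|E|$ form a skew field containing $\IQ\Gamma$, so they exhaust $\cald$. For $f\ne0$ let $\kappa(f)$ be the least $\kappa(E)$ with $f\in\Gamma\cdot|E|$, and put $\kappa(0)=0$. Then $\kappa(gfg')=\kappa(f)$ for $g,g'\in\Gamma$, and
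\[
\kappa(f+f')\le\kappa(f)\oplus\kappa(f'),\qquad\kappa(ff')\le\omega^{\kappa(f)\oplus\kappa(f')},\qquad\kappa(f^{-1})\le\varepsilon_{\kappa(f)}.
\]

\begin{lemma}\label{lem:complexity}
Let $\psi\colon A\to\IZ$ be an epimorphism with $A\ge\Gamma_E$, and let $f=|E|$. If $\psi(\Gamma_E)=0$, then $f=f_0$. Otherwise $\kappa(f_i)<\kappa(E)$ for all $i$.
\end{lemma}

\begin{proof}
The first assertion is clear. We prove the second by induction on the length of $E$, writing $f'=|E'|$ and $f''=|E''|$.

If $E=E'+gE''$, then $f_i=f'_i+gf''_{i-\psi(g)}$. The claim follows by induction if $\psi$ is non-zero on $\Gamma_{E'}$ or on $\Gamma_{E''}$. Otherwise $\psi(g)\ne0$, and at most one of the two summands is non-zero.

If $E=E'E''$, then $f_i$ is a finite sum of terms $f'_jf''_{i-j}$. Each has complexity less than $\kappa(E)$, which is a power of $\omega$.

If $E=(E')^{-1}$, let $f'_d$ be the lowest non-zero component of $f'$. By the geometric series, $f_i$ is a finite sum of products of $-1$, $(f'_d)^{-1}$ and components $f'_j$. By induction all of these have complexity below $\varepsilon_{\kappa(E')}$. This bound is preserved by sums and products.
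\end{proof}

\subsection{The Linnell skew field is tame}

\begin{theorem}[Tameness]\label{the:tame}
Let $W\subseteq\cald$ be a left $\IQ\Gamma$-submodule, let $A\le\Gamma$, and let $\Theta$ be an $A$-set. Then $W\otimes_\IQ\IQ\Theta$ with the diagonal action is a tame $\IQ A$-module.
\end{theorem}

\begin{proof}
For $B\le A$ the module $\IQ A\otimes_{\IQ B}\cald$ embeds in $\cald(A)\otimes_{\cald(B)}\cald$ by~(D2). So every module induced from a submodule of $\cald$ is linear. In particular $W\otimes\IQ\Theta$, being a direct sum of such modules, is linear.

By passing to directed unions we may assume $W=\sum_{j=1}^k\IQ\Gamma f_j$ with $f_j\ne0$. We use transfinite induction on the \emph{weight}
\[
\alpha=\omega^{\kappa(f_1)}\oplus\dots\oplus\omega^{\kappa(f_k)},
\]
simultaneously for all $A$ and $\Theta$. After multiplying by group elements we have $f_j=|E_j|$ with $\kappa(E_j)=\kappa(f_j)$. Let $C$ be the finitely generated group generated by the $\Gamma_{E_j}$, and put $W_C=\sum_j\IQ Cf_j\subseteq\cald(C)$.

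\emph{Step 1: Reduction.} It suffices to prove the following for every such family of weight $\alpha$.
\begin{itemize}
\item[$(*)$] Let $A$ and $B\le A\cap C$ be finitely generated. Then every $A$-subset with finitely many orbits of an affine space over $\IQ A\otimes_{\IQ B}W_C$ is tame.
\end{itemize}
Indeed, let $A$ be finitely generated and let $X$ be a finitely presented $A$-set. Up to translation, an affine space over a module $M$ together with an equivariant map from $X$ is the same as a homomorphism $\lambda\colon I(X)\to M$. Explicitly, for a base point $x_0$ the derivation is $a\mapsto\lambda(ax_0-x_0)$ and the map is $x\mapsto\lambda(x-x_0)$.

Take $M=W\otimes\IQ\Theta$. By~(D2) we have $W=\bigoplus_{\gamma\in\Gamma/C}\gamma W_C$. So $M$ is a direct sum of modules $\IQ A\otimes_{\IQ B}\gamma W_C$ with $B\le A\cap\gamma C\gamma^{-1}$, and $\lambda$ has finitely many non-zero components. The module $\gamma W_C$ is isomorphic to $\gamma W_C\gamma^{-1}$, which belongs to the conjugate family $\gamma f_j\gamma^{-1}$ of the same weight.

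Each component of $\lambda$ lifts to $\IQ A\otimes_{\IQ B_0}\gamma W_C$ for some finitely generated $B_0\le B$. To see this, choose an epimorphism $P\to I(X)$ from a finitely presented module which becomes bijective over $\cald(A)$. It exists because $I(X)$ is finitely generated. The summand is the directed colimit of the modules induced from the groups $B_0$, so the map from $P$ lifts to one of them. The lift has a linear target and therefore factors through $I(X)$.

By $(*)$, the image of $X$ in each of the corresponding affine spaces is tame. The given map from $X$ factors through the finite product of these images, so Lemma~\ref{lem:product} provides the required factorization.

\emph{Step 2: Supports.} We turn to $(*)$ and write $M=\IQ A\otimes_{\IQ B}W_C$. The subset in question is the image of an equivariant map $F$ defined on the vertex set $Y^0$ of a connected graph $Y$, on which $A$ acts freely with finite quotient.

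For a union $R\subseteq A$ of cosets $aB$, let $M_R=\bigoplus_{aB\subseteq R}a\otimes W_C$ and let $F_R$ be the component of $F$ in $M_R$. Then
\begin{equation}\label{eq:translate}
F_{aR}(ay)-F_{aR}(ay')=a\bigl(F_R(y)-F_R(y')\bigr).
\end{equation}
If $B\le G\le A$, then $M_G$ is a direct summand of $M$ over $\IQ G$. So $V_G=F_G(Y^0)$ is a $G$-subset of an affine space over $M_G$.

The edges along which $F_B$ changes form finitely many $B$-orbits, by~\eqref{eq:translate} and because elements of $M$ have finite support in $A/B$. Since $B$ is finitely generated, these edges lie in a non-empty connected $B$-invariant subgraph $U\subseteq Y$ with $B\backslash U$ finite. The set
\[
\Sigma=\{a\in A\mid aU\cap U\ne\emptyset\}
\]
contains $B$ and is a finite union of double cosets of $B$. We show that $V_G$ is tame for all $B\le G\le A$, by induction on the number of double cosets in $\Sigma\cap G$. The case $G=A$ is $(*)$. Let $S$ be the subgroup generated by $\Sigma\cap G$. It is finitely generated and contains $B$.

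\emph{Step 3: If $V_S$ is tame, then so is $V_G$.} For $j=gS\in G/S$ put $U_j=gSU$. By the definition of $S$ these subgraphs are connected and pairwise disjoint. The coordinate $F_j$ changes only along edges of $U_j$, so it is constant on $U_{j'}$ for $j'\ne j$.

Form the $G$-graph $T$ with vertex set $V_G\amalg G/S$ in which $j$ is joined to the elements of $F_G(U_j)$. It is connected, because $Y$ is connected and every edge along which $F_G$ changes lies in some $U_j$. Two distinct neighbors of $j$ differ in the coordinate $j$ and in no other. Along an embedded cycle through $j$ that coordinate would therefore change exactly once, which is impossible. So $T$ is a tree.

The neighbors of the vertex $S$ form an $S$-set which embeds in $V_S$. Now Lemma~\ref{lem:tree} applies.

\emph{Step 4: $V_S$ is tame.} This is clear if $S$ is trivial. Otherwise local indicability gives an epimorphism $\psi\colon\langle S,C\rangle\to\IZ$. Put $N=S\cap\ker\psi$. The group $S/N$ is trivial or infinite cyclic, so by Lemma~\ref{lem:cyclic} it suffices to show that $V_S$ is tame over $N$.

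Suppose $\psi(C)=0$. Then $B\le N$ and $\psi(S)\ne0$. So $\Sigma\cap N$ has fewer double cosets than $\Sigma\cap G$, and $V_N$ is tame by the inner induction. Let $t\in S$ generate $S/N$. The $N$-set $V_S$ embeds in $\prod_{i\in\IZ}F_{t^iN}(Y^0)$. By~\eqref{eq:translate} the $i$-th factor is $V_N$ with the action conjugated by $t^i$. Lemma~\ref{lem:product} shows that the product is tame.

Suppose $\psi(C)\ne0$. Let $W'$ be the $\IQ\Gamma$-submodule of $\cald$ generated by all homogeneous components of the $f_j$ with respect to $\psi$. The map $\psi$ is non-zero on at least one $\Gamma_{E_j}$. So by Lemma~\ref{lem:complexity} every finite set of non-zero components has weight less than $\alpha$. By the outer induction and passage to the directed union, $W'\otimes\IQ[S/B]$ is a tame $\IQ N$-module.

Put $W^+=\sum_j\IQ\langle S,C\rangle f_j$. Taking homogeneous components is an injective $\IQ N$-linear map $W^+\to\prod_\IZ W'$. We obtain embeddings of $\IQ N$-modules
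\[
M_S\subseteq\IQ S\otimes_{\IQ B}W^+\cong W^+\otimes\IQ[S/B]\longrightarrow\prod_\IZ\bigl(W'\otimes\IQ[S/B]\bigr).
\]
Hence $M_S$ is a tame $\IQ N$-module, and $V_S$ is tame over $N$. This completes both inductions.
\end{proof}

\section{Splittings and the $L^2$-torsion polytope}

\subsection{Compression}

We say that $G$ has \emph{property~(R)} if~\eqref{eq:R} holds for all finitely generated $H\le G$. By~\eqref{eq:union} this property passes to directed unions.

\begin{lemma}\label{lem:LI}
Locally indicable groups have property~\emph{(R)}.
\end{lemma}

\begin{proof}
We may assume that $G=\Gamma$ is finitely generated. Let $M$ be the cokernel of $\cald\otimes_{\IQ H}I_H\to\cald\otimes_{\IQ G}I_G$, and let $b(g)\in M$ be the class of $g-1$. The module $M$ is a finite power of $\cald$, so it is tame by Theorem~\ref{the:tame}. Hence the map $gH\mapsto b(g)$ from $G/H$ to the affine space of $b$ factors through an independent set $G/L$, with $L\ge H$ finitely generated.

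The kernel of $\cald\otimes_{\IQ L}I_L\to\cald\otimes_{\IQ G}I_G$ lies in $H_1(L;\cald)$, so it is zero. Since $b(L)=0$, the image of this map is that of $\cald\otimes_{\IQ H}I_H$. Thus $\delta(L)=\rk(H,G)$.
\end{proof}

We will use the following observation repeatedly. If $B\le A\le N$ and $\delta(A)\le\rk(B,N)+\epsilon<\infty$, then
\begin{equation}\label{eq:small}
\dim\coker\bigl(\Omega(B)\to\Omega(A)\bigr)\le\epsilon,\qquad\dim\ker\bigl(\Omega(A)\to\Omega(N)\bigr)\le\epsilon.
\end{equation}

\begin{lemma}\label{lem:amenable}
Let $N$ be normal in $G$ with amenable quotient, and suppose that $N$ has property~\emph{(R)}. Then~\eqref{eq:R} holds for every finitely generated $H$ with $HN=G$.
\end{lemma}

\begin{proof}
Let $S$ be a finite generating set of the module $I_H$, so that $\rk(H,L)=r_L(S;I_L)$ for all $L\ge H$. Choose a transversal $\mathcal T\subseteq H$ of $N$ containing $1$. For $H\le L\le G$ we have
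\[
I_L=I_{L\cap N}\oplus\bigoplus_{1\ne t\in\mathcal T}\IQ[L\cap N](t-1).
\]
Fix $\epsilon>0$. By Lemma~\ref{lem:Folner} there is a non-empty finite $F\subseteq\mathcal T$ with
\[
r_N(FS;I_G)\le|F|\bigl(\rk(H,G)+\epsilon\bigr).
\]
The components in $I_{H\cap N}$ of the elements of $FS$ lie in $I_B$ for some finitely generated $B\le H\cap N$. Choose a finitely generated $A$ with $B\le A\le N$ and $\delta(A)\le\rk(B,N)+\epsilon$. Put $L=\langle H,A\rangle$.

The decomposition above and the second inequality in~\eqref{eq:small} give $r_{L\cap N}(FS;I_L)\le r_N(FS;I_G)+\epsilon$. Lemma~\ref{lem:Folner} for $L$ then yields $\rk(H,L)\le\rk(H,G)+2\epsilon$. The cokernel of $\Omega(H)\to\Omega(L)$ is a quotient of that of $\Omega(B)\to\Omega(A)$. Hence $\delta(L)\le\rk(H,G)+3\epsilon$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $F$ be free of finite rank $n$. If~\eqref{eq:R} holds for $H*F\le G*F$, then it holds for $H\le G$.
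\end{lemma}

\begin{proof}
We have $\rk(H*F,G*F)=\rk(H,G)+n$. Let $L^+\ge H*F$ be finitely generated. By the Kurosh theorem $L=L^+\cap G$ is a free factor of $L^+$. So $L$ is finitely generated and $\Omega(L)$ is a direct summand of $\Omega(L^+)$. The map $\Omega(L^+)\to\Omega(G)\oplus\Omega(F)\to\Omega(F)$ is onto and vanishes on $\Omega(L)$. Hence $\delta(L)\le\delta(L^+)-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:compression}]
Consider the class of groups $G$ such that $G*F$ has property~(R) for every free group $F$. It is closed under directed unions. It contains the locally indicable groups by Lemma~\ref{lem:LI}, since these are closed under free products.

Let $N$ lie in this class and let $G/N=Q$ be amenable. To show that $G$ lies in the class we may assume that $Q$ is finitely generated. Let $H\le G*F$ be finitely generated. Map $F$ trivially to $Q$, and map a free group $F_1$ of finite rank onto $Q$. By the Kurosh theorem the kernel of $G*F*F_1\to Q$ is the free product of $N$ and a free group, so it has property~(R). Lemma~\ref{lem:amenable} applies to $H*F_1$, and Lemma~\ref{lem:stable} gives~\eqref{eq:R} for $H\le G*F$. Therefore the class contains $\calc$.
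\end{proof}

\subsection{The splitting norm}

Let $G$ and $\phi$ be as in Theorem~\ref{the:splitting}, and put $K=\ker\phi$. The class $\calc$ is closed under subgroups, since the groups all of whose subgroups lie in $\calc$ satisfy its three defining conditions. So all subgroups of $K$ have property~(R).

For a splitting $(t,A,B)$, the group $K$ is the amalgam of the groups $t^iAt^{-i}$ along a line. Let $K_n$, $K_+$ and $K_-$ be generated by those with $0\le i<n$, $i\ge0$ and $i<0$ respectively. Then $K=K_-*_BK_+$. The triple $(t^{-1},t^{-1}At,B)$ is a splitting dual to $-\phi$ with the same edge group, and passing to it exchanges $K_+$ and $K_-$.

If $B\le B'\le A$ and $B'$ is finitely generated, a Tietze transformation shows that $(t,\langle A,tB't^{-1}\rangle,B')$ is again a splitting. We call this an \emph{elementary move}. By moves with $B'=A$, in both directions, we can make the edge group contain any given finite subset of $K$.

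\begin{lemma}\label{lem:oneside}
For every splitting $(t,A,B)$ and every $\epsilon>0$ there is a splitting $(t,A',B')$ with $B\le B'$ and $\delta(B')\le\rk(B,K_+)+\epsilon$. The same holds with $K_-$ in place of $K_+$.
\end{lemma}

\begin{proof}
By symmetry and~\eqref{eq:union} it suffices to find, for all $n\ge1$ and $\epsilon>0$, a splitting with
\[
B\le B'\le K_n,\qquad A\le A'\le K_{n+1},\qquad\delta(B')\le\rk(B,K_n)+\epsilon.
\]
For $n=1$ use property~(R) of $A$ and an elementary move.

Suppose that $(t,A',B')$ has been found for $n$. Property~(R) of $A'$ and an elementary move give a splitting $(t,A'',B'')$ with $B'\le B''\le A'\le A''\le K_{n+2}$ and $\delta(B'')\le\rk(B',A')+\epsilon$. The group $A'$ contains the subgroup
\[
P=A*_{tBt^{-1}}tB't^{-1}\quad\text{of}\quad K_{n+1}=A*_{tBt^{-1}}tK_nt^{-1}.
\]
The map $\Omega(P)\to\Omega(K_{n+1})$ is a pushout of $\Omega(tB't^{-1})\to\Omega(tK_nt^{-1})$. So by~\eqref{eq:small} its kernel has dimension at most $\epsilon$. Using the first inequality in~\eqref{eq:small} as well, we get
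\[
\rk(B',A')\le\rk(B,A')+\epsilon\le\rk(B,P)+\epsilon\le\rk(B,K_{n+1})+2\epsilon.
\]
This proves the assertion for $n+1$ with $3\epsilon$ in place of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:splitting}]
We begin with the lower bound, which is also proved in~\cite{JKS}. Let $(t,A,B)$ be a splitting. The module $E=I_G/\IQ G(t-1)$ restricts to $I_K$, with $t$ acting by conjugation, and $\caln(G)\otimes_{\IQ G}E$ has dimension $\delta(G)-1=0$. So Lemma~\ref{lem:Folner} gives $\rk(K_n,K)/n\to0$.

Let $V_n\subseteq\Omega(K)$ be the image of $\Omega(t^nK_-t^{-n})$. The dimension $\gamma$ of $V_{n+1}/V_n$ is independent of $n$, and $n\gamma\le\rk(K_n,K)$. Hence $\gamma=0$, and $\Omega(K_-)\to\Omega(K)$ has a cokernel of dimension zero. The same holds for $K_+$. Since $\Omega(K)$ is a pushout, the cokernel of $\Omega(B)\to\Omega(K)$ is the direct sum of these two cokernels. Thus $\delta(K)\le\delta(B)$. As $|B|\le|K|$, we obtain $b_1^{(2)}(K)\le b_1^{(2)}(B)$.

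For the upper bound fix $\epsilon>0$ and a finite subset $K_\epsilon\subseteq K$ with $|K_\epsilon|^{-1}\le|K|^{-1}+\epsilon$. Among the splittings whose edge group contains $K_\epsilon$, choose one for which $\delta(B)$ is within $\epsilon$ of the infimum. By Lemma~\ref{lem:oneside} both maps $\Omega(B)\to\Omega(K_\pm)$ have kernels of dimension at most $\epsilon$. The kernel of the map from $\Omega(B)$ to the pushout $\Omega(K)$ is the sum of these kernels. So $\delta(B)\le\delta(K)+2\epsilon$, and
\[
b_1^{(2)}(B)\le b_1^{(2)}(K)+3\epsilon.
\]
This proves $x_G(\phi)=b_1^{(2)}(K)$. Theorem~\ref{the:triangle}, applied to $I_G\to\IQ G$, shows that $x_G$ extends to a seminorm.

Suppose that $G$ has a normal locally indicable subgroup of index $m$. By~(D1), $b_1^{(2)}(B)\in\frac1m\IZ$ for every finitely generated subgroup $B$. So the infimum is attained and $m\cdot x_G$ is integer-valued on $H^1(G;\IZ)$. A seminorm which is integer-valued on a lattice has an integral polytope as its dual unit ball~\cite[Theorem~2]{Th}.
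\end{proof}

\subsection{The $L^2$-torsion polytope}

\begin{proof}[Proof of Theorem~\ref{the:polytope}]
Since $\widetilde X$ is simply connected, $b_1^{(2)}(\widetilde X;\caln(K))=b_1^{(2)}(K)$ for every $K\le\pi$. So Theorem~\ref{the:splitting} gives $T(\pi)^*=P_1(\widetilde X)$.

Under the additional assumptions all $b_n^{(2)}(\widetilde X;\phi)$ are integers, so all $P_n(\widetilde X)$ are integral polytopes. Moreover $P_0(\widetilde X)=\{0\}$, because every $\ker\phi$ is infinite.

Let $\operatorname{sn}$ be the homomorphism sending a polytope $P$ to the function $\phi\mapsto\frac12(\max_P\phi-\min_P\phi)$. Friedl and L\"uck show that
\[
\operatorname{sn}(P(\widetilde X))(\phi)=-\tfrac12\sum_n(-1)^nb_n^{(2)}(\widetilde X;\phi),
\]
that $\operatorname{sn}\circ*=\operatorname{sn}$, and that $\operatorname{sn}$ is injective on the elements fixed by $*$, see~\cite[Sections~3.4 and~3.7]{FL}. Both sides of the asserted formula are fixed by $*$. They have the same image under $\operatorname{sn}$, since $\operatorname{sn}([P_n(\widetilde X)])=b_n^{(2)}(\widetilde X;-)$.
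\end{proof}

\section{Examples}

\subsection{Low dimensions}\label{subsec:low}

Let $X$ be a connected finite $L^2$-acyclic complex of dimension $n$. Its top differential is injective over $\caln(\pi)$, and $\caln(K)\otimes_{\IQ K}\IQ\pi$ embeds in $\caln(\pi)$ for all $K\le\pi$. Hence $P_n(\widetilde X)=\{0\}$. For every such $2$-complex with locally indicable fundamental group $\pi\not\cong\IZ$ we therefore get
\[
[T(\pi)^*]=P(\widetilde X)+*P(\widetilde X).
\]

Let $M\ne S^1\times D^2$ be an admissible $3$-manifold with $b_1(M)>0$. Its twisted $L^2$-Betti numbers vanish outside degree one, and $x_\pi$ is the Thurston norm, see~\cite{FL2} and~\cite[Corollary~1.5]{JKS}. Poincar\'e duality gives $*P(\widetilde M)=P(\widetilde M)$. With these known identifications, Theorem~\ref{the:polytope} for $M$ is the identity~\eqref{eq:FL}.

\subsection{Subgroups of finite index}

Let $G$ be as in Theorem~\ref{the:splitting} and let $G'\le G$ have finite index. Twisted $L^2$-Betti numbers are multiplicative, so
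\[
x_{G'}(\phi|_{G'})=[G:G']\cdot x_G(\phi).
\]
Thus a finite covering never allows more efficient splittings. For the Thurston norm of a $3$-manifold this is a theorem of Gabai~\cite[Corollary~6.13]{Ga}.

\subsection{Virtually special groups}

Let $A_L$ be the right-angled Artin group of a finite connected flag complex $L$ with at least two vertices. Then $b_1^{(2)}(A_L)=0$, so Theorem~\ref{the:splitting} applies whether or not $A_L$ is coherent. If $H_1(L;\IQ)=0$, the computation in~\cite[Theorem~1.4]{Ol} gives
\[
x_{A_L}(\phi)=\sum_v\widetilde b_0(\operatorname{Lk}_L(v))\cdot|\phi(v)|,
\]
where $v$ runs through the vertices of $L$.

Finally let $M$ be a closed congruence arithmetic hyperbolic manifold of simplest type and of odd dimension at least $5$. Its fundamental group is virtually special~\cite{BHW}, and $b_1^{(2)}(\widetilde M;-)$ vanishes by~\cite[Theorem~1.5]{Ch}. So every epimorphism $\pi_1(M)\to\IZ$ is dual to a splitting over a finitely generated group with vanishing first $L^2$-Betti number.

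\begin{thebibliography}{99}

\bibitem{BHW} N.~Bergeron, F.~Haglund and D.~T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. 83 (2011).

\bibitem{BS} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. 53 (1978).

\bibitem{Ch} J.~G.~Chen, \emph{On a twisted Singer conjecture}, arXiv:2607.25615.

\bibitem{DHS} W.~Dicks, D.~Herbera and J.~S\'anchez, \emph{On a theorem of Ian Hughes about division rings of fractions}, Comm. Algebra 32 (2004).

\bibitem{El} G.~Elek, \emph{The rank of finitely generated modules over group algebras}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{FL} S.~Friedl and W.~L\"uck, \emph{Universal $L^2$-torsion, polytopes and applications to $3$-manifolds}, Proc. Lond. Math. Soc. 114 (2017); arXiv:1609.07809.

\bibitem{FL2} S.~Friedl and W.~L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. 118 (2019).

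\bibitem{FLT} S.~Friedl, W.~L\"uck and S.~Tillmann, \emph{Groups and polytopes}, arXiv:1611.01857.

\bibitem{Ga} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. 18 (1983).

\bibitem{Ho1} J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. 324 (1981).

\bibitem{Ho2} J.~Howie, \emph{On locally indicable groups}, Math. Z. 180 (1982).

\bibitem{Ja} A.~Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, preprint (2024).

\bibitem{JKS} A.~Jaikin-Zapirain, M.~Kudlinska and P.~S\'anchez-Peralta, \emph{Thurston norm, polytopes and splitting complexity}, arXiv:2606.31774.

\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376 (2020).

\bibitem{Ki} D.~Kielak, \emph{The Bieri--Neumann--Strebel invariants via Newton polytopes}, Invent. Math. 219 (2020).

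\bibitem{KL} D.~Kielak and M.~Linton, \emph{Group rings of three-manifold groups}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{Lu} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{MO} J.~Moulin Ollagnier, \emph{Ergodic theory and statistical mechanics}, Lecture Notes in Math. 1115, Springer, 1985.

\bibitem{Ol} B.~Olmez, \emph{Thurston norm for graphs of free abelian groups and RAAGs}, arXiv:2612.08588.

\bibitem{St} J.~R.~Stallings, \emph{Foldings of $G$-trees}, in: Arboreal group theory, Springer, 1991.

\bibitem{Th} W.~P.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339.

\end{thebibliography}

\end{document}
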